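# A SHORT PROOF THAT THE RELATIVE ORIENTATION GROUP IS AN INVARIANT OF SUBSTITUTION TILING SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radin and Sadun showed that the group of relative orientations of the tiles in a polyhedral substitution tiling can be recovered from the dynamics of the substitution. Their theorem assumes an invertible substitution and recovers the group for almost every tiling, up to a weak form of conjugacy. We give a short elementary proof, which recovers the group exactly, for every tiling, without assuming invertibility.

AMS Classification: 52C22, 52C20, 37B52

## 1. Introduction, Definitions and Statement of Results

The subject of this paper is a pair of rotation groups that Radin and Sadun [RS1] attach to a substitution tiling $x$ of $\mathbb R^m$. The first, $\mathcal O_j(x)$, records how the tiles of type $j$ are turned relative to one another, and can be computed from the substitution rule. The second, $\mathcal O^\epsilon(x)$, is defined dynamically, and so behaves well under isomorphisms. The main theorem of [RS1] compares the two, and thereby produces a computable invariant.

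We reprove that theorem by attaching a group to each finite patch, without reference to a surrounding tiling. Adding tiles to the patch can only shrink this group, and substituting can only enlarge it. If some tile reappears in its own place after several substitutions, these inclusions close up into a cycle and are all equalities. For polyhedra such a tile always exists.

The pinwheel substitution [Rad] shows why. Its tiles are a right triangle with legs 1 and 2 and the mirror image of that triangle. Each is stretched by $\sqrt5$ and cut into five tiles. Put the sharpest corner of a tile at the origin and substitute repeatedly. That corner is always filled by a single tile, which can sit there in only two ways, so some position must recur.

**Substitution Tiling Systems**

A "motion" $g=(r,t)$ is a map $p\mapsto rp+t$ with $r\in SO(m)$ and $t\in\mathbb R^m$. We write $\bar g=r$ for its rotation part and $e$ for the identity. Congruence always means congruence by a motion.

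Fix a finite set $\mathcal A$ of pairwise noncongruent compact polyhedra, each with connected dense interior, and let $D$ be their largest diameter. A "tile" is a congruent copy of a member of $\mathcal A$, called its "type". A "patch" is a set of tiles with disjoint interiors, and a "tiling" is a patch covering $\mathbb R^m$.

A substitution $\phi$ with stretching factor $\lambda>1$ assigns a finite patch $\phi a$ to each tile $a$, and acts on patches tile by tile. We require:

i) $\phi(ga)=\phi(g)\,\phi a$ for every motion $g=(r,t)$, where $\phi(g)=(r,\lambda t)$;

ii) the union of the tiles of $\phi a$ is $\lambda a$;

iii) every type occurs in $\phi a$.

(Condition ii) is worded with "congruent to" in [RS1]. The stretch-and-subdivide meaning adopted here is the one used in the proofs there and spelled out in [HRS]. We do not need the requirement of [RS1] that tiles meet face to face.)

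The patch $\phi^na$ is a "supertile of level $n$". A nonempty subset of a supertile is called "legal". Legality is preserved by motions, by $\phi$, and by passing to nonempty subsets. The "substitution tiling system" $X_\phi$ consists of the tilings whose nonempty finite subsets are all legal. Both $\phi$ and the motions act on it.

Let $B_n$ be the closed ball of radius $n$ about the origin, $\partial x$ the union of the tile boundaries of $x$, and $m_H$ the Hausdorff distance. The metric of [RS1] is

$$d(x,y)=\sup_{n\ge1}\frac1n\,m_H[B_n\cap\partial x,\ B_n\cap\partial y].\tag{1}$$

We use only two of its properties.

**(A)** If $x$ and $y$ share a patch covering $B_N$, with $N\ge D$, then $d(x,y)\le 2D/N$.

Indeed, the terms of (1) with $n\le N$ vanish. For $n>N$, each point of $B_n$ lies in a ball of radius $D$ inside $B_n$, and such a ball meets both $\partial x$ and $\partial y$.

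**(B)** If $d(x_n,y_n)\to0$, then any limit of points $p_n\in\partial y_n$ is also a limit of points $q_n\in\partial x_n$.

This follows by looking at a single term of (1) with large enough radius.

**The Two Groups**

Given a tile $a\in x$ of type $j$, the "relative orientation group" is

$$\mathcal O_j(x)=\langle\,\bar g : ga\in x\,\rangle .$$

It does not depend on which such $a$ is chosen. For $\epsilon>0$ put

$$S^\epsilon(x)=\{y\in X_\phi : d(\phi^nx,\phi^ny)<\epsilon\text{ for all }n\ge0,\text{ and }d(\phi^nx,\phi^ny)\to0\},$$

$$\mathcal O^\epsilon(x)=\langle\,\bar g : gx\in S^\epsilon(x)\,\rangle .$$

Following [RS1], an "isomorphism" between two systems is a bimeasurable bijection $\tau$ between motion-invariant subsets having full measure for all translation-invariant Borel probability measures. It must commute with motions. Moreover, for each $x$ in its domain and each $\epsilon>0$, it must carry the points of its domain in some $S^\delta(x)$ into $S^\epsilon(\tau x)$, and likewise for $\tau^{-1}$. Two systems are "equivalent" if there is an isomorphism between them.

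Radin and Sadun consider two more hypotheses:

iv) each tiling splits into supertiles of any given level in only one way;

v) for every tile $a$, some $\phi^na$ with $n\ge1$ contains a translate of $a$.

Their main result [RS1, Theorem 2] assumes iv). It says that, for all $\epsilon$ below some $\epsilon_0$ and almost all $x$, the groups $\mathcal O^\epsilon(x)$ and $\mathcal O_j(x)$ are "c-equivalent", meaning that each is conjugate to a subgroup of the other. It also says that the conjugacy class of $\mathcal O_j(x)$ is independent of $x$, and that under v) the two groups are equal. We prove, assuming neither iv) nor v), that

$$\mathcal O^\epsilon(x)=\mathcal O_j(x)\qquad\text{for all }x,\ \epsilon\text{ and }j,$$

and that the conjugacy class of this group is an invariant of the system.

We know of no earlier proof other than the original. The later papers [ORS, HRS] keep v) as an axiom and refer to [RS1] for the basic properties of the group. In [HRS] the group is also shown to be invariant under topological conjugacy, a different statement resting on a theorem about sliding block codes.

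Several of our ingredients come from [RS1]. Lemmas 1 and 3 below adapt to patches the arguments of their Lemmas 1–3. Lemma 4 is a weaker form of their Theorem 1b, with the same mechanism but no uniform estimates. Groups generated by the returns of a patch appear in [HRS], and for translations in [PeS]. Lemma 2 combines the usual pigeonhole argument for periodic points of a substitution with an observation about corners, and we have not seen it stated before.

## 2. The Orientation Group of a Patch

For a legal patch $P$ define

$$G(P)=\langle\,\bar g : P\cup gP\text{ is legal}\,\rangle\subset SO(m),$$

and write $G(a)$ for $G(\{a\})$. Subsets, substitution and motions preserve legality, and $g$ and $\phi(g)$ have the same rotation part. Hence, for legal patches $P\subset Q$ and any motion $h$,

$$G(Q)\subset G(P),\qquad G(P)\subset G(\phi P),\qquad G(hP)=\bar h\,G(P)\,\bar h^{-1}.\tag{2}$$

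The group $G(P)$ can be read off from any tiling that contains $P$.

**Lemma 1.** *If $P$ is a nonempty finite subset of $x\in X_\phi$, then $G(P)=\langle\,\bar g: gP\subset x\,\rangle$.*

*Proof.* We first check the standard fact that $x$ contains a copy of every legal patch $Q$. By iii) there is an $n$ such that every supertile of level $n$ contains a copy of $Q$. Take $R>\lambda^nD$. The tiles of $x$ meeting $B_R$ belong to a single supertile. Its level is at least $n$, by comparison of diameters, so it is a union of supertiles of level $n$. One of these covers the origin, hence lies within $B_R$, hence is a subset of $x$.

Now if $P\cup gP$ is legal, choose $h$ with $hP\cup hgP\subset x$. Then $\bar g=\bar h^{-1}\,\overline{hg}$ lies in the group on the right. Conversely, if $gP\subset x$ then $P\cup gP$ is legal. ∎

Next we find a tile that reappears in its own place.

**Lemma 2.** *There are a tile $a$ and an integer $k\ge1$ with $a\in\phi^ka$.*

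*Proof.* Take a tile $a_0$ whose convex hull has a vertex at the origin, and successively choose tiles $a_{n+1}\in\phi a_n$ containing the origin. Since $a_{n+1}\subset\lambda a_n$, the origin is a vertex of the convex hull of every $a_n$. Up to rotation about the origin there are only finitely many such tiles. So for some $a=a_n$, some $l\ge1$ and some $r\in SO(m)$,

$$ra=a_{n+l}\in\phi^la.$$

Let $C$ be the convex cone generated by $a$. It is polyhedral, has nonempty interior, and contains no line. From $ra\subset\lambda^la$ we get $rC\subset C$. The convex bodies $rC\cap B_1$ and $C\cap B_1$ have equal volume, so $rC=C$. Thus $r$ permutes the finitely many extreme rays of $C$. These span $\mathbb R^m$, so $r^q=e$ for some $q\ge1$. Since $r$ commutes with $\phi$, we conclude that $a=r^qa\in\phi^{lq}a$. ∎

This one tile turns the inclusions in (2) into equalities.

**Lemma 3.** *For legal patches $P\subset Q$ we have $G(Q)=G(P)=G(\phi P)$. The groups of all legal patches are conjugate in $SO(m)$.*

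*Proof.* Take $a$ and $k$ from Lemma 2, and first let $P$ be a nonempty subset of some $\phi^na$. Choose $l\ge1$ so that $k$ divides $n+l$. By iii), $\phi^lP$ contains a copy $ha$ of $a$. Both $a$ and $ha$ belong to $\phi^{n+l}a$, so $\bar h\in G(a)$. Therefore (2) gives

$$G(a)\subset G(\phi^na)\subset G(P)\subset G(\phi^lP)\subset G(ha)=\bar h\,G(a)\,\bar h^{-1}=G(a),\tag{3}$$

and $G(P)=G(a)$.

In general, iii) provides a motion $g$ and an $n$ with $gQ\subset\phi^na$. By the first case, the patches $gQ$, $gP$ and $\phi(gP)=\phi(g)\phi P$ all have group $G(a)$. So $Q$, $P$ and $\phi P$ all have group $\bar g^{-1}G(a)\bar g$. ∎

Any two finite subsets of a tiling $x\in X_\phi$ lie in a third. By Lemma 3, all nonempty finite $P\subset x$ therefore have the same group $G(P)$, which we call $\mathcal O(x)$. The same lemma gives

$$\mathcal O(\phi x)=\mathcal O(x).\tag{4}$$

To connect this group with the dynamics we need one more fact.

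**Lemma 4.** *If $x,y\in X_\phi$ and $d(\phi^nx,\phi^ny)\to0$, then $\phi^nx$ and $\phi^ny$ share a tile for some $n$.*

*Proof.* Write $x_n=\phi^nx$ and $y_n=\phi^ny$. Choose tiles $a_n\in x_n$ containing the origin, with $a_{n+1}\in\phi a_n$. Since $\mathcal A$ is finite and $SO(m)$ is compact, any sequence of tiles through a fixed point has a subsequence of the form $h_na$, with $a$ a fixed tile and $h_n\to e$.

We claim first that there are motions $g_n\to e$ with $g_na_n\in y_n$ for large $n$. It suffices to find them along some subsequence of any given subsequence, so we may assume that $a_n=h_na$ with $h_n\to e$. Fix $p$ in the interior of $a$ and choose tiles $b_n\in y_n$ containing $p$. We may also assume that $b_n=k_nb$ with $k_n\to e$, and then $p\in b$.

By (B), each point of $\partial b$ is a limit of points of $\partial x_n$, so it is not interior to $a$. The interior of $a$ is connected, meets $b$ and misses $\partial b$, so it lies in the interior of $b$. The symmetric argument gives the reverse inclusion. Hence $a=b$, and $g_n=k_nh_n^{-1}$ proves the claim.

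We claim next that $g_n=\phi(g_{n-1})$ for large $n$. Put $g_n'=\phi(g_{n-1})$. Then $g_n'\to e$, and $g'_na_n\in\phi(g_{n-1}a_{n-1})\subset y_n$. Suppose that $g_n\ne g_n'$ along a subsequence, where again we may take $a_n=h_na$ with $h_n\to e$. The tiles $g_nh_na$ and $g_n'h_na$ of $y_n$ eventually have a common interior point, so they coincide. Thus $(g_nh_n)^{-1}g_n'h_n$ is a nontrivial symmetry of $a$ tending to $e$. This is impossible, since a polyhedron has finitely many symmetries.

So from some index on, the rotation part of $g_n$ is constant and its translation part is multiplied by $\lambda$ at each step. As $g_n\to e$, this forces $g_n=e$, that is, $a_n\in y_n$. ∎

**Theorem 1.** *For every $x\in X_\phi$, every $\epsilon>0$ and every type $j$,*

$$\mathcal O^\epsilon(x)=\mathcal O_j(x)=\mathcal O(x).$$

*The conjugacy class of this group in $SO(m)$ does not depend on $x$.*

*Proof.* Lemma 1, applied to a single tile, gives $\mathcal O_j(x)=\mathcal O(x)$. The last assertion is part of Lemma 3.

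To see that $\mathcal O(x)\subset\mathcal O^\epsilon(x)$, take a finite $P\subset x$ covering $B_N$, with $N>\max(D,2D/\epsilon)$. If $gP\subset x$, then $\phi^nx$ and $\phi^n(g^{-1}x)$ share the patch $\phi^nP$, which covers $B_{\lambda^nN}$. By (A) their distance is less than $\epsilon\lambda^{-n}$. Hence $g^{-1}x\in S^\epsilon(x)$ and $\bar g\in\mathcal O^\epsilon(x)$. By Lemma 1 these rotations $\bar g$ generate $G(P)=\mathcal O(x)$.

Conversely, let $gx\in S^\epsilon(x)$. By Lemma 4, some tile $a$ belongs both to $\phi^nx$ and to $\phi^n(gx)=h\,\phi^nx$, where $h=\phi^n(g)$. Then $a$ and $h^{-1}a$ both belong to $\phi^nx$, so by (4)

$$\bar g=\bar h\in G(a)=\mathcal O(\phi^nx)=\mathcal O(x).\qquad∎$$

**Corollary 1.** *An isomorphism $\tau$ satisfies $\mathcal O(\tau x)=\mathcal O(x)$ throughout its domain. Hence equivalent systems have the same conjugacy class of relative orientation groups.*

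*Proof.* Given $x$ and $\epsilon$, choose $\delta$ as in the definition of isomorphism. If $gx\in S^\delta(x)$, then $g\tau x=\tau(gx)\in S^\epsilon(\tau x)$. So

$$\mathcal O(x)=\mathcal O^\delta(x)\subset\mathcal O^\epsilon(\tau x)=\mathcal O(\tau x),$$

and $\tau^{-1}$ gives the reverse inclusion. It remains to note that the domain of $\tau$ is nonempty. Translations act continuously on the compact tiling space [RaW], so by the Markov–Kakutani theorem they preserve a probability measure, and the domain has measure one. ∎

## 3. Examples

We take the orientation groups of the examples from the literature. Let $G(p,q)\subset SO(3)$ be generated by rotations through $2\pi/p$ and $2\pi/q$ about two different coordinate axes. Up to conjugacy, the quaquaversal tilings have group $G(6,4)$ and the dite & kart tilings have group $G(10,4)$ [CoR, RS2]. In [RS1] these groups are told apart by finding the orders of their torsion elements from presentations. For this application traces are enough.

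**Corollary 2** [RS1]. *There is no isomorphism between the quaquaversal system and the dite & kart system.*

*Proof.* The generators of $G(6,4)$ have entries in $\mathbb Q(\sqrt3)$, so every element of every conjugate of $G(6,4)$ has its trace in that field. But $G(10,4)$ has an element of trace $1+2\cos(\pi/5)=(3+\sqrt5)/2\notin\mathbb Q(\sqrt3)$. Now apply Corollary 1. ∎

In the plane, the pinwheel variant with legs $p$ and $q$ has the group generated by the rotations through $\pi/2$ and $2\arctan(p/q)$ [HRS]. For legs $1,2$ all matrix entries lie in $\mathbb Z[1/5]$, while for legs $2,3$ the entry $5/13$ occurs. These two systems are therefore inequivalent.

The arXiv version of [RS1] compares legs $1,2$ with legs $1,3$ instead. The invariant does not separate that pair: since $2\arctan\frac12+2\arctan\frac13=\pi/2$, the two groups listed there coincide.

## 4. Conclusion

The proof in [RS1] needs a large ball about the origin to lie inside one supertile of the given tiling. This can fail, so the exceptional tilings are shown to form a null set, through an analysis of supertiles of infinite level that is written out for $m=2$. The substitution is then inverted, and the resulting groups are compared up to c-equivalence.

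Working with $G(P)$ removes these steps, since a patch lies in some supertile by the very definition of $X_\phi$. The single chain (3) handles all patches, tile types and levels at once, in every dimension. It also gives (4), which lets us substitute as often as we like before comparing two tilings, so that no threshold $\epsilon_0$ has to be found.
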